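\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\G}{\Gamma}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\res}{\operatorname{res}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[No logarithmic counter term for 3D Yang--Mills Langevin dynamic]
{No logarithmic counter term for 3D Yang--Mills Langevin dynamic.\\
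Estimates for the model at the exact homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the multi--index model for the Langevin equation of the 3D Euclidean
Yang--Mills functional, driven by white noise mollified at scale $\rho$. Using a
Ward identity we prove that the two--loop logarithmic divergence of the mass
renormalization cancels. As a consequence the model converges with a single
explicit counter term $c_*g^2/\rho$, and for suitable mollifiers it converges
with no counter term at all. We obtain stochastic estimates for all
multi--indices at the exact homogeneity of white noise, the usual loss of a
small power being replaced by a power of a logarithm, and convergence at every
rate $\rho^\kappa$, $\kappa<\frac12$. The logarithm cannot be omitted, and the
rate cannot exceed $\frac12$.
\end{abstract}

\keywords{Yang--Mills field, regularity structures, Ward identity, flow equation}

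\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Yang--Mills Langevin equation and its renormalization}

Let $\kk$ be the Lie algebra of a compact simple Lie group, with the scalar
product given by minus the Killing form, and let $V=\kk\otimes\R^3$. Stochastic
quantization seeks the 3D Euclidean Yang--Mills measure as an invariant measure
of a Langevin equation. With the DeTurck--Zwanziger term, a mass $m\geq0$ and a
$V$--valued white noise $\xi$ mollified at scale $\rho$, the equation for
$A:\R\times\R^3\to V$ reads
\begin{equation}\label{Lang}
(\partial_t-\Delta+m^2)A=g\A(A,A)+g^2\B(A,A,A)+cA+\xi^\rho,
\end{equation}
where, with summation over repeated indices,
\[
\A(U,U')_i=[U_j,2\partial_jU'_i-\partial_iU'_j],\qquad
\B(U,U',U'')_i=[U_j,[U'_j,U''_i]].
\]
The constant $c$ has to be adjusted as $\rho\to0$. Power counting allows a term
$c_2g^2$ with $c_2$ of order $\rho^{-1}$ and a term $c_4g^4$ with $c_4$ of order
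$\log\rho$. The $\Phi^4_3$ equation has the same power counting, and there both
divergences are present \cite{H}.

Chandra, Chevyrev, Hairer and Shen solved (\ref{Lang}) locally in time on the
two--dimensional \cite{CCHS2} and on the three--dimensional torus \cite{CCHS3},
using the theory of regularity structures \cite{H,BHZ,CH,BCCH}. In dimension two
only a one--loop logarithm can occur, and a direct computation in \cite{CCHS2}
shows that it cancels. In dimension three the counter term is defined by the
BPHZ prescription. A finite shift makes the limit gauge covariant \cite{CCHS3},
and this shift is unique \cite{CS}. To our knowledge it has not been decided
whether the two--loop logarithm is present.

Sevostyanov \cite{S} constructed a model for (\ref{Lang}) on $\R\times\R^3$ in
the multi--index approach of \cite{LOTT,BOT}. He assigns to the noise the
homogeneity $-\frac52-\varepsilon$, where $0<\varepsilon\leq\frac1{100}$ is
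irrational. For each level $N$ his main result \cite[Theorem 4.3.1]{S} provides
four constants $c_1,\dots,c_4$, fixed implicitly by BPHZ conditions that depend
on $N$, for which the components of the model below that level obey stochastic
estimates uniformly in $\rho$, in a bounded range of scales and distances. These
models converge at the rate $\rho^\varepsilon$ \cite[Theorem 5.1.1]{S}. For
white noise a loss in the homogeneity also occurs in the general theorems of
\cite{CH,HS}. It is avoided in \cite{LOTT,BOT} for noises with an irrational
scaling exponent.

\subsection{The results}

Theorem \ref{main} and its corollaries strengthen the results of \cite{S} in
three ways.

First, \emph{there is no logarithmic divergence}. If $\eta$ is the mollifier,
the model converges with $c=c_*(\eta)g^2/\rho$, where
\begin{equation}\label{cstar}
c_*(\eta)=\frac23\int_{\R\times\R^3}|\hat\eta(P)|^2\,
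\frac{3P_0^2-2\|\bar P\|^4}{(P_0^2+\|\bar P\|^4)^2}\,
\frac{dP_0\,d\bar P}{(2\pi)^4}.
\end{equation}
The BPHZ constants of \cite{S} satisfy $c_1=c_3=0$, and both $c_2-c_*/\rho$ and
$c_4$ have finite limits. Every mollifier can be dilated in time so that
$c_*=0$, and then the model converges without any renormalization.

Second, \emph{the estimates hold with $\varepsilon=0$}, up to an explicit power
of a logarithm. One model serves for all multi--indices and all pairs of base
points.

Third, \emph{the models converge at the rate $\rho^\kappa$ for every
$\kappa<\frac12$}. After a finite shift of $c_4$ the limit is independent of the
mollifier.

We also show that the logarithm cannot be omitted and that $\kappa>\frac12$ is
impossible. We do not claim that our power of the logarithm is optimal, and we
leave $\kappa=\frac12$ open. As in \cite{S}, the statements concern the model.
Solutions of (\ref{Lang}) are not discussed.

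The proofs draw on several earlier ideas. That gauge symmetry should forbid a
mass renormalization is expected from the formal Ward identities of Zinn-Justin
and Zwanziger \cite{ZZ}. Mollification breaks the symmetry, and our task is to
show that the breaking contributes no logarithm. The gauge transformation which
we use for this is a linearized stationary version of the one in \cite{CCHS3}.
The parity argument for subdivergences is the one behind the odd class of
symbols of Kontsevich and Vishik \cite{KV}. Cancellations of logarithms caused
by other symmetries appear in \cite{BGHZ}. In place of the spectral gap
inequality we use Polchinski's flow equation \cite{P}, with momentum space
bounds as in \cite{KKS}, applied to the cumulants of the effective force as
proposed by Duch \cite{D}. The exponent $\frac12$ is the same as the sharp rate
found for the KPZ equation by Gerencs\'er, Hsu and Steele \cite{GHS}, who also
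observe that for that equation the smaller rates follow from the general theory.

Section \ref{smooth} defines the smooth model and the effective force. Section
\ref{tools} contains the analytic tools, chiefly an asymptotic expansion of
two--loop integrals. The cancellation of the logarithm is proved in Section
\ref{counter}. The main theorem is stated and proved in Section \ref{stoch}.
Section \ref{conv} treats convergence, the BPHZ constants and the lower bounds.

\section{The model for the Langevin equation with mollified noise}\label{smooth}

In this section we recall the smooth model of \cite[Section 2]{S}, now with
$\varepsilon=0$, and introduce the effective force through which it will be
estimated.

\subsection{Scaling and homogeneity}

For $x=(x_0,\bar x)\in\R\times\R^3$ and real $\lambda\neq0$ let
$R_\lambda x=(\lambda^2x_0,\lambda\bar x)$. Thus $R_{-1}$ is the spatial
reflection. Put $|x|=(x_0^2+x_1^4+x_2^4+x_3^4)^{1/4}$, $B_R=\{|x|\leq R\}$ and
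$|\n|=2n_0+n_1+n_2+n_3$ for $\n\in\N^4$. Degrees of polynomials on $\R^4$ are
always parabolic. For $\lambda>0$ let
\[
\varphi^\lambda=\lambda^{-5}\varphi\circ R_{1/\lambda},\qquad
\varphi^\lambda_x(y)=\varphi^\lambda(x-y),\qquad
\ell(\lambda)=1+\max\{0,\log\tfrac1\lambda\}.
\]
We write $\D=C_0^\infty(\R^4)$, $\Sw$ for the Schwartz space, and
$\mathfrak B^4$ for the set of $\varphi\in\D$ supported in $B_1$ with
$|\partial^\n\varphi|\leq1$ for $|\n|\leq4$. The $L_p$--norm in probability is
$\|\cdot\|_p$. The Fourier transform is $\hat f(P)=\int e^{-iP\cdot x}f(x)dx$,
and from now on $dP$ includes the factor $(2\pi)^{-4}$.

A function is called symmetric if it is invariant under permutations and sign
changes of $x_1,x_2,x_3$. A mollifier is a real symmetric $\eta\in\Sw$ with
integral $1$. We put $\xi^\rho=\eta^\rho*\xi$ and $\chi=|\hat\eta|^2$. The
covariance $C^\rho$ of each scalar component of $\xi^\rho$ has Fourier transform
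$\chi\circ R_\rho$.

Let $G_m$ be the retarded Green function of $\partial_t-\Delta+m^2$. Fix a real
symmetric $\varsigma\in\D$, supported in $B_1$ and equal to $1$ near $0$. For
$0<\mu\leq1$ put $K_\mu=G_m\cdot(\varsigma\circ R_{1/\mu})$, and let $K=K_1$. By
scaling,
\begin{equation}\label{Kdot}
\dot K_\mu:=\partial_\mu K_\mu=\mu\,(J_\mu)^\mu,
\end{equation}
where $J_\mu$ vanishes for $x_0\leq0$ and stays in a bounded subset of $\D$ as
long as $m$ is bounded.

We work with formal power series in $g$ and in variables $\z_\n\in V$,
$\n\in\N^4$. A multi--index $\beta$ is a finitely supported function
$\{\bg\}\sqcup\N^4\to\N$. The $\beta$--component of a series is its part of
degree $\beta(\bg)$ in $g$ and of degree $\beta(\n)$ in each $\z_\n$. The unit
multi--indices are denoted by $\delta_\bg$ and $\delta_\n$, and the latter are
called purely polynomial. Define
\begin{gather*}
|\beta|=\tfrac12\beta(\bg)+\sum_\n\beta(\n)(|\n|+\tfrac12)-\tfrac12,\\
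n_\beta=\beta(\bg)+1-\sum_\n\beta(\n),\qquad q_\beta=\lfloor n_\beta/2\rfloor.
\end{gather*}
The functions $|\beta|+\frac12$ and $n_\beta-1$ are additive. One has
$|\beta|\in\frac12\mathbb Z$, and $|\beta|$ is an integer exactly when $n_\beta$
is even. Only finitely many $\beta$ have $|\beta|$ below a given bound.

\subsection{Recentered maps and structure group maps}\label{recm}

Let $c=c_2g^2+c_4g^4$, $N_0(A)=g\A(A,A)+g^2\B(A,A,A)$ and $N(A)=N_0(A)+cA$.
Denote by $T^a_xf$ the Taylor polynomial of $f$ at $x$ formed by the terms with
$|\n|<a$. The recentered maps are defined by induction over $\beta(\bg)$ from
\begin{equation}\label{defPi}
\Pi^-_x=\xi^\rho+N(\Pi_x),\qquad
\Pi_{x\delta_\n}=\z_\n(\cdot-x)^\n,\qquad
\Pi_{x\beta}=(1-T_x^{|\beta|})K*\Pi^-_{x\beta},
\end{equation}
the last formula being used when $\beta$ is not purely polynomial.

The same induction gives the following facts. The components $\Pi_{x\beta}$ and
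$\Pi^-_{x\beta}$ are polynomials in $\xi$ of degree at most $n_\beta$ and of
parity $(-1)^{n_\beta}$. They vanish if $n_\beta<0$, so in estimates we only
consider multi--indices with $n_\beta\geq0$. If $n_\beta=0$ and $\beta$ is not
purely polynomial, then $\Pi^-_{x\beta}$ is a homogeneous polynomial in
$\cdot-x$ of degree $|\beta|-2$, independent of $\xi^\rho$ and $c$, and
$\Pi_{x\beta}=0$.

The components of $\Pi_x-K*\Pi^-_x$ are polynomials on $\R^4$. Define
substitutions $U_x$ and $S_{xy}$ of the variables $\z$, leaving $g$ fixed, by
\begin{gather*}
\sum_\n U_x(\z)_\n(\cdot-x)^\n=\Pi_x-K*\Pi_x^-,\\
\sum_\n S_{xy}(\z)_\n(\cdot-x)^\n=\sum_\n\z_\n(\cdot-y)^\n.
\end{gather*}
Each of them adds to $\z_\n$ only components with $|\beta|>|\n|$ and
$n_\beta\geq0$. Such substitutions form a group, and we put
$\G_{xy}=U_x^{-1}\circ S_{xy}\circ U_y$. Let $(\G_{xy})^\gamma_\beta$ be the
linear map, written on the right, which sends a $\gamma$--component $Z$ to the
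$\beta$--component of $Z\circ\G_{xy}$. By (\ref{defPi}) the series
$\Pi_x-K*\Pi^-_x$ determines $\Pi_x$ and $\Pi_x^-$, and therefore
\begin{equation}\label{PG}
\Pi_{y\beta}=\sum_\gamma\Pi_{x\gamma}(\G_{xy})^\gamma_\beta,\qquad
\Pi^-_{y\beta}=\sum_\gamma\Pi^-_{x\gamma}(\G_{xy})^\gamma_\beta.
\end{equation}
Moreover $\G_{xy}\circ\G_{yz}=\G_{xz}$, $(\G_{xy})^\beta_\beta={\rm Id}$, and
\begin{equation}\label{tri}
\gamma\neq\beta,\ (\G_{xy})^\gamma_\beta\neq0\quad\Longrightarrow\quad
|\gamma|\leq|\beta|-\tfrac12,\ \ n_\gamma\leq n_\beta.
\end{equation}
The entries of $U_x^{\pm1}$ and $S_{xy}$ also satisfy (\ref{tri}). The whole
construction commutes with translations.

\begin{remark}\label{compare}
In \cite{S} the homogeneity of $\beta$ is $|\beta|-\varepsilon n_\beta$. The
Taylor polynomials subtracted there and in (\ref{defPi}) are the same as long as
$\varepsilon n_\beta<\frac12$. Hence, for equal counter terms, the two models
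have the same components with $n_\beta\leq50$, and they agree up to any given
level once $\varepsilon$ is small.
\end{remark}

\subsection{The effective force}

For a smooth $V$--valued function $f$ let $F_\mu[f]$ be the unique formal series
in $g$ such that
\begin{equation}\label{defF}
F_\mu[f]=\xi^\rho+N(f+K_\mu*F_\mu[f]).
\end{equation}
Write $F_\mu[f]=\sum_{k,e}g^kF^{k,e}_\mu[f,\dots,f]$ with $F_\mu^{k,e}$
symmetric and $e$--linear. Iteration of (\ref{defF}) presents $F_\mu^{k,e}$ as a
finite sum over rooted trees. Their vertices are $\A$, $\B$, $c_2$, $c_4$, their
leaves are $\xi^\rho$ and the arguments $f_i$, and every edge which does not end
at some $f_i$ carries $K_\mu$.

Thus $F^{k,e}_\mu$ is a polynomial in $\xi$ of degree at most $k+1-e$ and of
parity $(-1)^{k+1-e}$. For $e=k+1$ it involves neither $\xi^\rho$ nor $c$. The
only term with $k=0$ is $F_\mu^{0,0}=\xi^\rho$. The value of
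$F^{k,e}_\mu[f_1,\dots,f_e]$ at $y$ depends on the $f_i$ only near
$y+B_{k\mu}$, and only at times $\leq y_0$. Differentiating (\ref{defF}) in $\mu$
and in $f$ we obtain the flow equation
\begin{equation}\label{flowF}
\partial_\mu F_\mu[f]=DF_\mu[f]\,(\dot K_\mu*F_\mu[f]).
\end{equation}
Rescaling (\ref{defF}) gives
\begin{equation}\label{scal}
F^{k,e}_\mu[f_1,\dots,f_e]\circ R_\lambda=\lambda^{\frac{k+e-5}2}
\tilde F^{k,e}_{\mu/\lambda}[f_1\circ R_\lambda,\dots,f_e\circ R_\lambda],
\end{equation}
where $\tilde F$ is built from the white noise $\lambda^{5/2}\xi\circ R_\lambda$
with the parameters $(\rho/\lambda,\lambda m,\lambda c_2,c_4)$ in place of
$(\rho,m,c_2,c_4)$.

The adjoint action and the signed permutations of $x_1,x_2,x_3$ preserve
(\ref{defF}) and the law of $\xi^\rho$. Only scalars commute with their action
on $V$. Hence there are numbers $\Sigma_k(\mu)$ such that
\begin{equation}\label{Sigma}
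\E F^{k,1}_\mu[a]=\Sigma_k(\mu)\,a\qquad\text{for all constant }a\in V.
\end{equation}

\section{Analytic tools}\label{tools}

Here we recall two standard inequalities and determine where logarithms can
occur in one--loop and two--loop integrals.

\subsection{Two standard inequalities}

If $Z$ is a polynomial of degree at most $n$ in $\xi$, then by
hypercontractivity \cite[Theorem 5.10]{J}
\begin{equation}\label{hyper}
\|Z\|_p\leq C_n\,p^{n/2}\|Z\|_2,\qquad 2\leq p<\infty.
\end{equation}
For a smooth random function $f$, Taylor's formula with integral remainder
\cite[Proposition A.1]{H} and Minkowski's inequality give
\begin{equation}\label{Taylor}
\sup_{|y|\leq\lambda}\lambda^{|\n|}\|\partial^\n(f-T_0^af)(y)\|_p\lesssim
\sum_\m\lambda^{|\m|}\sup_{|y|\leq\lambda}\|\partial^\m f(y)\|_p,
\end{equation}
where the sum is over finitely many $\m$ with $|\m|\geq\max\{a,|\n|\}$.

\subsection{Asymptotic expansions of loop integrals}

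A smooth function $f$ on $\R^4$ is called a \emph{symbol of order
$d\in\mathbb Z$} if there are smooth functions $f_i$ on $\R^4\setminus\{0\}$,
$i=d,d-1,\dots$, such that
\begin{equation}\label{odd}
f_i\circ R_\lambda=\lambda^if_i\qquad\text{for all }\lambda\neq0,
\text{ including }\lambda<0,
\end{equation}
and $\partial^\n(f-\sum_{i>-J}f_i)=O(|P|^{-J-|\n|})$ at infinity for all $J$ and
$\n$. We call $f_d$ the leading term. Polynomials are symbols, and the class is
stable under products and under $P\mapsto-P$. Since
\begin{equation}\label{Khat}
(iP_0+\|\bar P\|^2+m^2)\hat K(P)-1\in\Sw,
\end{equation}
$\hat K$ is a symbol of order $-2$ with leading term $(iP_0+\|\bar P\|^2)^{-1}$.
The same is true for $\hat G_1$.

Let $R_\lambda$ act diagonally on $\R^{4n}$, $n=1,2$. For $X\in\Sw(\R^{4n})$ let
$X_j$ be the part of parabolic degree $j$ of its Taylor series at $0$, with
$X_j=0$ for $j<0$. Fix $\vartheta\in C_0^\infty(\R^{4n})$, invariant under
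$R_{-1}$ and equal to $1$ on the unit ball, and put
$\psi=-\partial_s|_{s=1}\vartheta\circ R_s$. Let $\Sw_0$ be the space of Schwartz
functions which vanish on the unit ball, so that $\psi\in\Sw_0$.

In the expansions below $j$ runs over integers bounded from below. The sign
$\sim$ means that for every $J$ the terms with $j\leq J$ leave an error of order
$J+\frac12$ in the small parameter, and that the coefficients and the constant
in the error are bounded by Schwartz seminorms of the test function. The next
lemma is a form of the singular asymptotics lemma of \cite{BS}.

\begin{lemma}\label{SAL}
Let $T$ be a smooth function of polynomial growth on $\R^{4n}$. Suppose that
$\int T\cdot Y\circ R_\delta\sim\sum_j\delta^j\tau_j(Y)$ for $Y\in\Sw_0$. Then for
$X\in\Sw$
\[
\int T\cdot X\circ R_\rho\sim\sum_ja_j(X)\rho^j
+\log\tfrac1\rho\sum_{j\geq0}\tau_j(\psi X_j)\rho^j.
\]
\end{lemma}

\begin{proof}
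Insert the decomposition
$1=(1-\vartheta)\circ R_\rho+\vartheta+\int_\rho^1\psi\circ R_\delta\,
\frac{d\delta}\delta$. The first piece has an expansion in powers of $\rho$ by
the assumption, and the second by Taylor's formula. The third equals
$\int_\rho^1H(\delta,\rho/\delta)\frac{d\delta}\delta$, where
\[
H(\delta,s)=\int T\cdot(\psi\cdot X\circ R_s)\circ R_\delta
=\sum_{j\leq J}\delta^j\tau_j(\psi\cdot X\circ R_s)+\delta^{J+1}H'(\delta,s),
\]
and $H'$ is bounded together with its $s$--derivatives on $(0,1]\times[0,1]$.
Expand every term in $s$ to order $J$. The monomial $\delta^js^i$ has the
coefficient $\tau_j(\psi X_i)$. Its integral is $(\rho^i-\rho^j)/(j-i)$ if
$i\neq j$, and $\rho^j\log\frac1\rho$ if $i=j$. A term
$\delta^{J+1}h(\delta)s^i$ with $h$ bounded and $i\leq J$ contributes
$\rho^i\int_0^1\delta^{J-i}h(\delta)d\delta+O(\rho^{J+1})$. Terms
$\delta^js^{J+1}h(s)$ are treated symmetrically. What remains contributes
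$O(\rho^{J+1}\ell(\rho))$.
\end{proof}

\begin{lemma}\label{one}
If $f$ is a symbol and $X\in\Sw(\R^4)$, then
$\int f\cdot X\circ R_\rho\sim\sum_ja_j(X)\rho^j$. If $f$ has order $d$ and
$d+j<-5$, then $a_j(X)=\int fX_j$.
\end{lemma}

\begin{proof}
Lemma \ref{SAL} applies with $\tau_j(Y)=\int f_{-5-j}Y$. By (\ref{odd}) the
function $f_{-5-j}\psi X_j$ is odd under $R_{-1}$, so there are no logarithms.
The second claim follows from
\[
\Big|X(R_\rho P)-\sum_{i\leq j}\rho^iX_i(P)\Big|\lesssim
\big(\rho(1+|P|)\big)^{j+\frac12},
\]
because $|f|(1+|P|)^{j+1/2}$ is integrable.
\end{proof}

\begin{proposition}\label{two}
Let $T(P,Q)=f(P)f'(Q)f''(P+Q)$, where $f,f',f''$ are symbols of orders
$d,d',d''$. There is a number $\res T$, linear in $T$, such that for all
$X\in\Sw(\R^8)$
\begin{equation}\label{form}
\int T\cdot X\circ R_\rho=\sum_{j\leq0}a_j\rho^j+X(0)\,\res T\,\log\tfrac1\rho
+O(\rho\,\ell(\rho)),
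\end{equation}
the sum being finite. If $d+d'+d''<-10$, then $\res T=0$. If $d+d'+d''=-10$,
then $\res T$ depends only on the leading terms of the three symbols.
\end{proposition}

\begin{proof}
We verify the assumption of Lemma \ref{SAL}. Split $Y\in\Sw_0$ into three pieces
by a partition of unity on $\R^8\setminus\{0\}$ invariant under all $R_\lambda$,
so that on the support of each piece two of $|P|$, $|Q|$, $|P+Q|$ are bounded
from below. The changes of variables $(P,Q)\mapsto(Q,P)$ and
$(P,Q)\mapsto(P+Q,-Q)$ preserve the form of $T$. So we may assume that these two
are $|Q|$ and $|P+Q|$. Then
\[
\int T\cdot Y\circ R_\delta=\delta^{-5}\int f\cdot Z^\delta\circ R_\delta,
\]
where
\[
Z^\delta(P)=\int f'(R_{1/\delta}Q)f''(R_{1/\delta}(P+Q))Y(P,Q)\,dQ.
\]
In $\Sw(\R^4)$ we have $Z^\delta\sim\sum_{i,i'}\delta^{-i-i'}Z^{ii'}$ with
$Z^{ii'}(P)=\int f'_i(Q)f''_{i'}(P+Q)Y(P,Q)dQ$. Lemma \ref{one} now gives the
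required expansion in powers of $\delta$. This proves (\ref{form}) with
$\res T=\tau_0(\psi)$.

The contribution of a piece $Y$ of $\psi$ to $\tau_0(\psi)$ is the sum of the
numbers $a_j(Z^{ii'})$ with $j=5+i+i'$. If $d+d'+d''<-10$, then $d+j<-5$, and
$a_j(Z^{ii'})=\int f\,(Z^{ii'})_j$. As $Y$ is invariant under $R_{-1}$, the
function $Z^{ii'}$ has parity $(-1)^{i+i'}=(-1)^{j+1}$. Hence $(Z^{ii'})_j=0$
and $\res T=0$. The last claim follows by linearity.
\end{proof}

We call a function of $\rho$ \emph{log--free} if it equals a finite sum
$\sum_{j\leq0}a_j\rho^j$ plus $O(\rho\,\ell(\rho))$. Products of integer powers
of $\rho$ and of integrals as in Lemma \ref{one} are log--free. The integral
(\ref{form}) is log--free if $X(0)=0$, and its product with $\rho$ is always
log--free.

\section{The counter term}\label{counter}

In this section we compute the divergence of $\Sigma_2$ and prove that
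$\Sigma_4$ contains no logarithm.

\subsection{The one--loop constant}

\begin{lemma}\label{oneloop}
Let $c_2=c_*(\eta)/\rho+b_2$. Then $\Sigma_2(1)=b_2+\sigma(m^2)+O(\rho)$ for
$\rho\leq1$, where $\sigma$ does not depend on $\eta$. The function $\sigma$ and
the constant in the error are bounded for $m^2$ in bounded subsets of
$\mathbb C$.
\end{lemma}

\begin{proof}
Put $\Psi=K*\xi^\rho$ and $Y=K*\A(a,\Psi)$. Then
\begin{align*}
F_1^{2,1}[a]={}&c_2a+\A(\Psi,Y)+\A(Y,\Psi)+\A(a,K*\A(\Psi,\Psi))\\
&+\B(a,\Psi,\Psi)+\B(\Psi,a,\Psi)+\B(\Psi,\Psi,a).
\end{align*}
Let
\begin{gather*}
s_0=\int\chi(R_\rho P)\hat K(P)\hat K(-P)\,dP,\\
s_1=\frac13\int\chi(R_\rho P)\|\bar P\|^2\hat K(P)^2\hat K(-P)\,dP.
\end{gather*}
For an orthonormal basis $t_b$ of $\kk$ one has
$\sum_b({\rm ad}\,t_b)^2=-{\rm Id}$. Therefore
\[
\E[\Psi_i,\partial_lY_j]=\E[Y_j,\partial_l\Psi_i]
=-s_1(2a_l\delta_{ij}-a_i\delta_{lj}).
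\]
The three $\A$--terms thus have the expectations $3s_1a$, $7s_1a$, $0$, and the
three $\B$--terms have the expectations $0$, $s_0a$, $-3s_0a$. Hence
\[
\Sigma_2(1)=c_2+\int\chi(R_\rho P)w(P)dP,\qquad
w(P)=\hat K(P)\hat K(-P)\big(\tfrac{10}3\|\bar P\|^2\hat K(P)-2\big).
\]
Let $w_\infty$ be obtained from $w$ by replacing $\hat K$ with its leading term.
Taking the part of $w_\infty$ which is even in $P_0$, we find
$\int\chi(R_\rho P)w_\infty dP=-c_*/\rho$. By (\ref{Khat}),
$|w-w_\infty|\lesssim\min\{|P|^{-4},|P|^{-6}\}$. Since
$|\chi(R_\rho P)-1|\lesssim\min\{1,\rho^2|P|^2\}$, the claim holds with
$\sigma=\int(w-w_\infty)dP$.
\end{proof}

\subsection{A Ward identity}

To get an exact identity we use in this subsection the uncut kernel $G=G_1$ of
$L=\partial_t-\Delta+1$, and $c=0$. All objects are formal series in $g$. Their
coefficients are smooth random functions whose derivatives grow at most
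polynomially, and on such functions $G*$ is the inverse of $L$.

Write $\zeta=\xi^\rho$. Let $A=G*(\zeta+N_0(A))$ and let
$\Rs=(L-N_0'(A))^{-1}$. Then
\begin{equation}\label{An}
A=\sum_{n\geq1}g^{n-1}A^{(n)}(\zeta,\dots,\zeta),\qquad
\Rs h=\sum_{n\geq1}ng^{n-1}A^{(n)}(h,\zeta,\dots,\zeta),
\end{equation}
where the $A^{(n)}$ are deterministic symmetric multilinear maps commuting with
translations. Let $\Sigma^G=\sum_kg^k\Sigma_k^G$ be defined by (\ref{defF}) and
(\ref{Sigma}) with $G$ in place of $K_\mu$. For $a\in V$ define the
$\kk$--valued function
\[
u=u_0+v,\qquad u_0(x)=a_jx_j,\qquad v=g\,G*[A_j,a_j+\partial_jv].
\]
Here $v=\sum_{n\geq1}g^nu_n$ is stationary, and $u_n$ is homogeneous of degree
$n$ in $\zeta$.

\begin{lemma}\label{ward}
One has
\begin{equation}\label{W}
\Sigma^Ga=g\,\E[A,v]+g\,\E\,\Rs[A,v]-g\,\E\big(\Rs[\zeta,u]\big)(0).
\end{equation}
\end{lemma}

\begin{proof}
Let $D_i=\partial_i+g[A_i,\cdot\,]$ and
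$\Omega_{ji}=\partial_jA_i-\partial_iA_j+g[A_j,A_i]$. The expression
$\mathcal E(A)=(\partial_t-\Delta)A-N_0(A)$ has the components
$\partial_tA_i-D_j\Omega_{ji}-D_i\partial_jA_j$. The derivatives of
$\partial_tA_i$, $D_j\Omega_{ji}$ and $D_i\partial_jA_j$ with respect to $A$ in
the direction $Du$ are, respectively,
\begin{gather*}
g[\partial_tA_i,u]+D_i\partial_tu,\qquad g[D_j\Omega_{ji},u],\\
g[D_i\partial_jA_j,u]+D_i(\Delta u+g[A_j,\partial_ju]).
\end{gather*}
Hence
\[
\mathcal E'(A)Du=g[\mathcal E(A),u]+D(\partial_tu-\Delta u-g[A_j,\partial_ju]).
\]
In our case $\mathcal E(A)=\zeta-A$, and the expression in the last parentheses
equals $-v$. Therefore
\[
(L-N_0'(A))Du=g[\zeta,u]-g[A,u]-Dv+Du=g[\zeta,u]+a-g[A,v].
\]
Apply $\Rs$, evaluate at $0$ and take the expectation. On the left we get
$a+g\E[A,v]$, since $u_0(0)=0$ and $v$ is stationary. On the right,
$G*a=a$ gives $\Rs a=a+G*(N_0'(A)\Rs a)$. Thus $N_0'(A)\Rs a=DF[0]a$ and
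$\E\Rs a=a+\Sigma^Ga$.
\end{proof}

\subsection{Cancellation of the two--loop logarithm}

\begin{proposition}\label{nolog}
Let $m=0$, $c_2=c_*(\eta)/\rho$ and $c_4=0$. Then $\Sigma_4(1)$ is log--free.
\end{proposition}

\begin{proof}
The terms of $\Sigma_4(1)$ which contain $c_2$ involve at most two noises, so
they are log--free by Lemma \ref{one}. We may therefore take $c=0$.

\emph{Step 1: the form of the integrals.}
Consider $\Sigma_4(1)a$, $\Sigma^G_4a$ and the $g^4$--coefficients of the first
two terms on the right of (\ref{W}). By Wick's theorem each of them is a sum
over trees with one leaf $a$ and four noise leaves grouped in two pairs. In
Fourier variables the noise leaves carry momenta $P,-P,Q,-Q$, and the weight is
$X\circ R_\rho$ with $X(P,Q)=\chi(P)\chi(Q)$. An edge carries the sum of the
momenta of the leaves above it, and every derivative acts on a single edge. The
outermost kernel in $\Rs$ gives the factor $\hat G(0)=1$ and will be ignored.

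The sets of leaves above two edges are nested or disjoint. Hence $\pm(P+Q)$ and
$\pm(P-Q)$ do not both occur. After replacing $Q$ by $-Q$ if necessary, the
integrand is a linear combination of functions $T$ as in Proposition \ref{two}.
This remark applies to any tree with four paired noise leaves.

If no edge carries $\pm(P+Q)$, the integral is a combination of products of
one--loop integrals, and is log--free. Suppose that some edge carries
$\pm(P+Q)$. Then, again by nestedness, a kernel can have zero momentum only if
all four noises lie above it and $a$ is attached to the root. In that case the
subtree above this kernel contains an odd number of vertices $\A$, the integrand
is odd under $R_{-1}$, and the integral vanishes.

In the remaining cases all kernels contribute symbols of order $-2$. If there
are $\nu_2$ binary and $\nu_3$ ternary vertices, then $\nu_2+2\nu_3=4$, and there
are $\nu_2+\nu_3+3$ kernels. In $\Sigma_4(1)$ and $\Sigma_4^G$ every binary vertex
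carries one derivative, so the total order is $\nu_2-2(\nu_2+\nu_3+3)=-10$. As
$\hat K$ and $\hat G$ have the same leading term, $\Sigma_4(1)-\Sigma^G_4$ is
log--free by Proposition \ref{two}. In the first two terms on the right of
(\ref{W}) the vertices $[A,v]$ and $[A_j,a_j]$ carry no derivative. The total
order is $-12$, and these terms are log--free at order $g^4$.

\emph{Step 2: the rotation of the noise.}
By (\ref{An}) and (\ref{W}) it remains to prove that
\begin{equation}\label{anom}
\E\,A^{(n)}([\zeta,u_{4-n}],\zeta,\dots,\zeta)(0),\qquad n=1,2,3,4,
\end{equation}
is log--free. Call the noise displayed in the bracket marked, and apply Wick's
theorem. Let $\epsilon_\alpha$ be an orthonormal basis of $V$. Since
${\rm ad}\,t$ is skew--symmetric for $t\in\kk$,
\begin{equation}\label{skew}
\sum_\alpha[\epsilon_\alpha,t]\otimes\epsilon_\alpha
=-\sum_\alpha\epsilon_\alpha\otimes[\epsilon_\alpha,t].
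\end{equation}

(a) \emph{The marked noise is paired with a noise in $u_{4-n}$.} In the sum of
these terms $u_{4-n}(x)$ is differentiated with respect to $\zeta$ in the
direction $C^\rho(\cdot-x)\epsilon_\alpha$. Choose $\Theta\in\D$ with integral
$1$, supported in $\{x_0>0\}$. As $u_{4-n}(x)$ depends on $\zeta$ only at times
$\leq x_0$, we may replace $C^\rho$ by $C^\rho-\Theta^\rho$ in this pair. We
obtain integrals (\ref{form}) with $X(0)=0$, and they are log--free.

In all other terms the marked noise is paired with another argument of
$A^{(n)}$, which we may take to be the second one.

(b) \emph{$n=2$.} The two noises in $u_2$ are paired with each other, and
$\E u_2$ is a constant. The term vanishes by (\ref{skew}), because $A^{(2)}$ is
symmetric and $C^\rho$ is even.

(c) \emph{$n=3$.} In terms of the Fourier multipliers of $A^{(3)}$ and of the
map $\zeta\mapsto u_1$, the term equals $\int T\cdot X\circ R_\rho$ with
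$X(P,Q)=\chi(P)\chi(Q)$ and
\[
T(P,Q)=\sum_{\alpha,\alpha'}\hat A^{(3)}(P+Q,-P,-Q)
\big([\epsilon_\alpha,\hat u_1(Q)\epsilon_{\alpha'}],\epsilon_\alpha,
\epsilon_{\alpha'}\big).
\]
By (\ref{skew}) and the symmetry of $A^{(3)}$, the function $T$ changes sign
under $P\mapsto-P-Q$. So $X$ may be replaced by the Schwartz function
$\frac12(\chi(P)-\chi(P+Q))\chi(Q)$. It vanishes at $0$, and the term is
log--free.

(d) \emph{$n=4$.} The first two arguments of $A^{(4)}$, at points $x$ and $y$,
are contracted with
$C^\rho(x-y)\sum_\alpha[\epsilon_\alpha,u_0(x)]\otimes\epsilon_\alpha$. By
(\ref{skew}) the symmetrization of this tensor is
\[
\tfrac12\,C^\rho(x-y)(x_j-y_j)\sum_\alpha[\epsilon_\alpha,a_j]\otimes
\epsilon_\alpha.
\]
The Fourier transform of $C^\rho(x)x_j$ is $i\rho\,(\partial_j\chi)\circ R_\rho$.
Hence the term is $\rho$ times a combination of integrals (\ref{form}), and it
is log--free.
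\end{proof}

We denote by $c_{**}(\eta)$ minus the constant term in the expansion of
$\Sigma_4(1)$ given by Proposition \ref{nolog}. The negative powers of $\rho$ in
that expansion will be shown to vanish in the proof of Proposition \ref{cum}.

\section{Stochastic estimates for the model}\label{stoch}

In this section we prove the main theorem. We first bound the cumulants of the
effective force, then the effective force itself, and then express the
recentered maps at scale $\lambda$ through $F_\lambda$. Logarithms enter only at
the last stage.

\subsection{The main statement}

To a mollifier $\eta$, a scale $\rho>0$ and numbers $b_2,b_4$ we associate the
counter term
\begin{equation}\label{c}
c=g^2\Big(\frac{c_*(\eta)}\rho+b_2\Big)+g^4\big(c_{**}(\eta)+b_4\big).
\end{equation}
The choice $b_2=0$, $b_4=-c_{**}(\eta)$ gives $c=c_*g^2/\rho$.

\begin{theorem}\label{main}
Fix mollifiers $\eta,\eta'$ and numbers $\Lambda\geq1$, $0<\kappa<\frac12$. Let
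$\rho>0$, $0\leq m\leq\Lambda$, $b_2,b_4\in[-\Lambda,\Lambda]$, and consider the
smooth model with the counter term (\ref{c}). Then for all multi--indices
$\beta,\gamma$ with $n_\beta,n_\gamma\geq0$, all $2\leq p<\infty$,
$x,y\in\R^4$, $0<\lambda\leq\Lambda$ and $\varphi\in\mathfrak B^4$ one has, with
$s=\lambda+|x-y|$,
\begin{align}
\|\Pi^-_{x\beta}(\varphi^\lambda_y)\|_p&\lesssim
p^{n_\beta/2}\,\lambda^{-\frac52}\,s^{|\beta|+\frac12}\,\ell(s)^{q_\beta},
\label{E1}\\
\|\Pi_{x\beta}(\varphi^\lambda_y)\|_p&\lesssim
p^{n_\beta/2}\,\lambda^{-\frac12}\,s^{|\beta|+\frac12}\,\ell(s)^{q_\beta},
\label{E2}\\
\|(\G_{xy})^\gamma_\beta\|_p&\lesssim
p^{(n_\beta-n_\gamma)/2}\,|x-y|^{|\beta|-|\gamma|}\,
\ell(|x-y|)^{q_\beta-q_\gamma},\quad x\neq y.\label{E3}
\end{align}

Let a second model be built from the same $\xi,m,b_2,b_4$ with $(\eta',\rho')$,
$0<\rho'\leq\rho$, in place of $(\eta,\rho)$. The difference of the two models
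satisfies (\ref{E1}) and (\ref{E2}) with the additional factor
$(\rho/\lambda)^\kappa$, and (\ref{E3}) with the additional factor
$(\rho/\min\{1,|x-y|\})^\kappa$.

The constants depend only on $\beta$, $\gamma$, $\Lambda$, $\kappa$, $\eta$,
$\eta'$, $\varsigma$ and $\kk$.
\end{theorem}

For $x=y$ the bound (\ref{E2}) is $\lambda^{|\beta|}\ell(\lambda)^{q_\beta}$,
while \cite[Theorem 4.3.1]{S} gives $\lambda^{|\beta|-\varepsilon n_\beta}$. We
use four derivatives of the test function for every $\beta$. In \cite{S} this
number is three for small homogeneities and grows with the homogeneity.

By a \emph{regularization of size $\rho$} we mean a pair
$(\tilde\eta,\tilde\rho)$ with $\tilde\eta\in\{\eta,\eta'\}$ and
$\rho/2\leq\tilde\rho\leq\rho$, together with its counter term (\ref{c}). We
write $\Delta_\rho Z$ for the difference of the values of a quantity $Z$ for two
such regularizations. By summation over dyadic scales it suffices to prove the
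second part of the theorem for $\Delta_\rho$. By (\ref{hyper}) we need not
follow the dependence on $p$.

\subsection{Estimates for the cumulants}

Choose two regularizations of size $\rho\leq1$ of the same noise. Let $F_\mu$
and $F'_\mu$ be their effective forces, written with independent coupling
constants $g$ and $g'$. Define the formal series
\[
W_\mu=\log\E\exp\big(\langle h,F_\mu[f]\rangle+\langle h',F'_\mu[f']\rangle\big).
\]
Its coefficients are the joint cumulants of the coefficients of $F_\mu$ and
$F'_\mu$. Consider those of total degrees $k$ in $(g,g')$, $r\geq1$ in $(h,h')$
and $e$ in $(f,f')$. They are translation invariant multilinear forms. Let
$W_\mu^{k,r,e}(\bP)$ be the finite collection of their Fourier kernels, where
$\bP$ consists of $r+e$ momenta with sum zero.

By Wick's theorem $W_\mu^{k,r,e}$ is a finite sum over connected graphs obtained
by pairing the noise leaves of $r$ trees. The number of these leaves is at most
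$k+r-e$ and has the same parity, and connectedness requires $r-1$ pairs. So
$W_\mu^{k,r,e}=0$ unless
\begin{equation}\label{range}
r+e\leq k+2\quad\text{and}\quad k+r+e\text{ is even}.
\end{equation}
We introduce the integer
\[
\omega=\omega(k,r,e)=5-\tfrac12(k+e+5r).
\]
By (\ref{scal}),
$W^{k,r,e}_\mu(\bP)=\lambda^{-\omega}\tilde W^{k,r,e}_{\mu/\lambda}(R_\lambda\bP)$.
The parameters of $\tilde W$ are $(\rho/\lambda,\lambda^2m^2,\lambda b_2,b_4)$ in
place of $(\rho,m^2,b_2,b_4)$, so rescaling preserves the form (\ref{c}).

In this subsection $m^2,b_2,b_4$ may be complex. As $K_\mu$ has compact support,
the kernels are entire functions of these parameters. By $\Delta_\rho W$ we mean
the difference for two choices of the pair of regularizations.

\begin{proposition}\label{cum}
Let $\theta=2\kappa$. For all $k,r,e$ and every derivative $\partial^\w$ in $\bP$
of parabolic order $|\w|$ there is $M$ such that for $\rho\leq\mu\leq1$
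\begin{align}
|\partial^\w W_\mu^{k,r,e}(\bP)|&\lesssim\mu^{|\w|-\omega}(1+\mu|\bP|)^M,
\label{C1}\\
|\partial^\w\Delta_\rho W_\mu^{k,r,e}(\bP)|&\lesssim
(\rho/\mu)^\theta\mu^{|\w|-\omega}(1+\mu|\bP|)^M,\label{C2}
\end{align}
uniformly for $(m^2,b_2,b_4)$ in bounded subsets of $\mathbb C^3$.
\end{proposition}

\begin{proof}
\emph{The initial value.} For $\mu=\rho$ we rescale to $\mu=\rho=1$. In each
graph, momentum conservation eliminates the momenta of $r-1$ pairs which connect
the trees. Each remaining momentum of a pair is integrated against a Schwartz
function. All other factors are smooth, with polynomially bounded derivatives,
and the rescaled counter terms are bounded. This gives (\ref{C1}) and (\ref{C2})
for $\mu=\rho$.

\emph{The flow equation.} From (\ref{flowF}) we get
\begin{equation}\label{flowW}
\partial_\mu W=\iint\dot K_\mu(x-y)\Big(
\frac{\delta W}{\delta f(x)}\cdot\frac{\delta W}{\delta h(y)}
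+\frac{\delta}{\delta f(x)}\cdot\frac{\delta W}{\delta h(y)}\Big)dx\,dy+\dots,
\end{equation}
where the dots stand for the same expression with $f',h'$. Indeed, applying the
two derivatives to $e^W$ produces the terms required by (\ref{flowF}) and one
more term. That term contains the derivative of $F_\mu[f](y)$ in the direction
$\dot K_\mu(\cdot-y)$. It is zero, since this function vanishes at times
$\leq y_0$.

In Fourier variables (\ref{flowW}) expresses $\partial_\mu W_\mu^{k,r,e}(\bP)$ as
a linear combination of contractions of
\[
\int\hat{\dot K}_\mu(Q)\,W_\mu^{k,r+1,e+1}(\bP,Q,-Q)\,dQ
\]
and of
\[
W_\mu^{k_1,r_1,e_1}(\bP_1,Q)\,\hat{\dot K}_\mu(Q)\,W_\mu^{k_2,r_2,e_2}(-Q,\bP_2).
\]
In the second expression $\bP$ is split into $\bP_1$ and $\bP_2$, $Q$ is fixed by
momentum conservation, $k_1+k_2=k$, $r_1+r_2=r+1$, $e_1+e_2=e+1$ and $e_1\geq1$.

We argue by induction, upwards in $k$ and for fixed $k$ downwards in $e$, which
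is possible by (\ref{range}). The only kernel with $k=0$ is $W^{0,2,0}$. Hence
$k_1\geq1$, and $k_2=0$ implies $e_1=e+1$. So all kernels on the right have
already been estimated. We have $\omega(k,r+1,e+1)=\omega-3$ and
$\omega(k_1,r_1,e_1)+\omega(k_2,r_2,e_2)=\omega+2$. By (\ref{Kdot}),
$\hat{\dot K}_\mu=\mu\,\hat J_\mu\circ R_\mu$ with $\hat J_\mu$ bounded in $\Sw$.
Therefore
\begin{equation}\label{C3}
|\partial_\mu\partial^\w W_\mu^{k,r,e}|
+(\mu/\rho)^\theta|\partial_\mu\partial^\w\Delta_\rho W_\mu^{k,r,e}|
\lesssim\mu^{|\w|-\omega-1}(1+\mu|\bP|)^M.
\end{equation}
If $|\w|>\omega$, then $|\w|-\omega\geq1>\theta$, and integration of (\ref{C3})
from $\rho$ to $\mu$ proves (\ref{C1}) and (\ref{C2}).

\emph{The cases $|\w|\leq\omega$.} It suffices to prove the bounds at $\bP=0$.
They then follow for all $\bP$ by integrating first derivatives along the
segment from $0$ to $\bP$, by downward induction in $|\w|$. By scaling we may
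take $\mu=1$. According to (\ref{range}) the triples with $\omega\geq0$ are
\[
(0,2,0),\quad(1,1,2),\quad(2,1,3),\quad(k,1,0)\ \ (k=1,3,5),\quad(3,1,2),\quad
(2,1,1),\quad(4,1,1).
\]
For $(0,2,0)$ we have $\omega=0$, and the value at $\bP=0$ does not depend on
the regularizations, as $\hat\eta(0)=1$. The kernels for $(1,1,2)$ and $(2,1,3)$
involve neither the noise nor $c$. Reflection symmetry gives
$W^{k,r,e}(R_{-1}\bP)=(-1)^{r+e}W^{k,r,e}(\bP)$, so
$\partial^\w W^{k,r,e}(0)=0$ when $|\w|+r+e$ is odd. This covers $(k,1,0)$,
where there is no momentum variable, $(3,1,2)$, where $\omega=0$, and $(2,1,1)$
with $|\w|=\omega=1$. What is left is to prove
\begin{equation}\label{C4}
|\Sigma_k(1)|\lesssim1,\qquad|\Delta_\rho\Sigma_k(1)|\lesssim\rho^\theta,
\qquad k=2,4.
\end{equation}
For $k=2$ this is Lemma \ref{oneloop}.

Let $k=4$, and assume first that $m=b_2=b_4=0$. Integration of (\ref{C3}) gives
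$|\Sigma_4(1)|\lesssim\ell(\rho)$. On the other hand $c_4$ enters $\Sigma_4$ as
an additive constant. So Proposition \ref{nolog} and the definition of $c_{**}$
give $\Sigma_4(1)=\sum_{j<0}a_j\tilde\rho^{\,j}+O(\rho\,\ell(\rho))$. Hence all
$a_j$ vanish and $|\Sigma_4(1)|\lesssim\rho^\theta$.

For general parameters, the quantity $\mu\partial_\mu\Sigma_4(\mu)$ equals its
value at $\mu=1$ for the parameters $(\rho/\mu,\mu^2m^2,\mu b_2)$. This value is
entire in the last two parameters, and (\ref{C3}) holds on every bounded set of
them. By Cauchy's estimate $\mu\partial_\mu\Sigma_4(\mu)$ differs from its value
for $m=b_2=0$ by $O(\mu)$. In the same way $\mu\partial_\mu\Delta_\rho\Sigma_4(\mu)$
differs from its value for $m=b_2=0$ by $O(\mu(\rho/\mu)^\theta)$, and
$\Sigma_4(\rho)-b_4$ differs from its value for $m=b_2=0$ by $O(\rho)$.
Integrating against $d\mu/\mu$ over $[\rho,1]$ we obtain (\ref{C4}).
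\end{proof}

\subsection{Estimates for the effective force}

From now on the parameters are as in Theorem \ref{main}.

\begin{proposition}\label{force}
Let $\varphi$ range over a bounded subset of $\D$. For all $k,e$ there are $M$
and $C$ such that for all $\rho>0$, $0<\lambda\leq1$, $2\leq p<\infty$ and all
smooth random functions $f_1,\dots,f_e$, which may depend on $\xi$,
\begin{multline*}
\|F_\lambda^{k,e}[f_1,\dots,f_e](\varphi_0^\lambda)\|_p\\
\lesssim\lambda^{\frac{k+e-5}2}\prod_{i=1}^e\ \max_{|\n|\leq M}\
\sup_{|y|\leq C\lambda}\lambda^{|\n|}\|\partial^\n f_i(y)\|_{(e+1)p}.
\end{multline*}
The same bound holds for $\Delta_\rho F^{k,e}_\lambda$ with the additional
factor $(\rho/\lambda)^\kappa$.
\end{proposition}

\begin{proof}
By (\ref{scal}) we may take $\lambda=1$. If $\rho\geq1$, the counter terms and
the moments of all derivatives of the mollified noise are bounded, and both
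claims follow from H\"older's inequality.

Let $\rho\leq1$. Suppose first that $f_i=v_ie^{iP_i\cdot x}$ with deterministic
unit vectors $v_i\in V$, and put $Z=F_1^{k,e}[f_1,\dots,f_e](\varphi_0^1)$. The
mean of $Z$ is a value of $W_1^{k,1,e}$ times a value of $\hat\varphi$. The
covariance of the variables $Z$ for two regularizations is the integral of a
component of $W_1^{2k,2,2e}$ against a translate of $|\hat\varphi|^2$. The
relevant component has degrees $(k,1,e)$ both in $(g,h,f)$ and in $(g',h',f')$.
The variance of $\Delta_\rho Z$ is a sum of two differences of such covariances.
Thus Proposition \ref{cum} and (\ref{hyper}) give, for some $M'$,
\[
\|Z\|_{(e+1)p}+\rho^{-\kappa}\|\Delta_\rho Z\|_{(e+1)p}\lesssim
\prod_i(1+|P_i|)^{M'}.
\]

General $f_i$ may be multiplied, without changing the left hand side, by a fixed
cut--off function equal to $1$ on a large ball. After this, integration by parts
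bounds $\|\hat f_i(P)\|_{(e+1)p}$ by $(1+|P|)^{-M'-6}$ times the $i$-th factor in
the statement, if $M$ and $C$ are large. Fourier inversion and the inequalities
of Minkowski and H\"older complete the proof.
\end{proof}

\subsection{The induction for $\Pi_{x\beta}$ and $\Pi^-_{x\beta}$}

For $0<\lambda\leq1$ put $f_\lambda=\Pi_0-K_\lambda*\Pi_0^-$. By (\ref{defPi})
and uniqueness in (\ref{defF}) we have $\Pi_0^-=F_\lambda[f_\lambda]$, that is,
\begin{equation}\label{PiF}
\Pi^-_{0\beta}=\sum_{k\delta_\bg+\beta_1+\dots+\beta_e=\beta}
g^kF_\lambda^{k,e}[f_{\lambda\beta_1},\dots,f_{\lambda\beta_e}].
\end{equation}
In each non--zero term $\beta_i(\bg)<\beta(\bg)$, $k+1-e\geq0$, and
\begin{equation}\label{add}
|\beta|-2=\frac{k+e-5}2+\sum_i|\beta_i|,\qquad
n_\beta=(k+1-e)+\sum_in_{\beta_i}.
\end{equation}

\begin{proposition}\label{diag}
Let $\varphi$ range over a bounded subset of $\D$, let $C>0$ and
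$2\leq p<\infty$. For all $\beta$, $\n$ and $0<\lambda\leq1$
\begin{align}
\|\Pi^-_{0\beta}(\varphi_0^\lambda)\|_p&\lesssim
\lambda^{|\beta|-2}\ell(\lambda)^{q_\beta},\label{D1}\\
\sup_{|y|\leq C\lambda}\|\partial^\n f_{\lambda\beta}(y)\|_p&\lesssim
\lambda^{|\beta|-|\n|}\ell(\lambda)^{q_\beta},\label{D2}\\
\|\Pi_{0\beta}(\varphi_0^\lambda)\|_p&\lesssim
\lambda^{|\beta|}\ell(\lambda)^{q_\beta}.\label{D3}
\end{align}
If $n_\beta$ is even, $q_\beta$ can be replaced by $q_\beta-1$ in (\ref{D1}) when
$\varphi$ annihilates the polynomials of degree at most $|\beta|-2$, and in
(\ref{D2}) when $|\n|>|\beta|$. All these bounds hold for the differences
$\Delta_\rho$ with the additional factor $(\rho/\lambda)^\kappa$.
\end{proposition}

\begin{proof}
If $n_\beta=0$, the claims follow from the explicit description in Section
\ref{recm}. In this case the quantities in the improved bounds and the
differences vanish. For $n_\beta\geq1$ we use induction over $\beta(\bg)$. For
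$\beta=0$ the argument needs no induction hypothesis.

\emph{The bound for $\Pi^-$.} Apply Proposition \ref{force} to (\ref{PiF}), and
use (\ref{D2}) for the $\beta_i$. By (\ref{add}), $\sum_iq_{\beta_i}\leq q_\beta$,
and (\ref{D1}) follows.

Let $n_\beta$ be even. If $e<k+1$, or if some $n_{\beta_i}$ is odd, then
$\sum_iq_{\beta_i}\leq q_\beta-1$, and the term already satisfies the improved
bound. In the other terms $e=k+1\geq2$ and all $|\beta_i|$ are integers. Split
each $f_{\lambda\beta_i}$ into its Taylor polynomial of degree $|\beta_i|$ at $0$
and a remainder. By (\ref{Taylor}) and the improved bound (\ref{D2}), a term with
at least one remainder gains a factor $\ell(\lambda)^{-1}$. The term without
remainders is a polynomial, since $F_\lambda^{k,k+1}$ is composed of products,
derivatives and convolutions. Its degree is at most $\sum_i|\beta_i|$, and at
most $\sum_i|\beta_i|-1$ if $e=2$. In both cases it is at most
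$\sum_i|\beta_i|+e-3=|\beta|-2$, so $\varphi$ annihilates this term.

\emph{The bound for $f_\lambda$.} By (\ref{defPi}),
\begin{equation}\label{fint}
f_{\lambda\beta}=\int_\lambda^1(1-T_0^{|\beta|})\dot K_\mu*\Pi^-_{0\beta}\,d\mu
-\int_0^\lambda T_0^{|\beta|}\dot K_\mu*\Pi^-_{0\beta}\,d\mu.
\end{equation}
By (\ref{Kdot}) and (\ref{D1}),
\begin{equation}\label{D4}
\sup_{|y|\leq C\mu}\|\partial^\m\dot K_\mu*\Pi^-_{0\beta}(y)\|_p\lesssim
\mu^{|\beta|-|\m|-1}\ell(\mu)^{q_\beta}.
\end{equation}
The function $\partial^\m J_\mu$ annihilates the polynomials of degree less than
$|\m|$. So for $|\m|\geq|\beta|$ the exponent $q_\beta$ in (\ref{D4}) can be
replaced by $q'$, where $q'=q_\beta-1$ for even $n_\beta$ and $q'=q_\beta$ for
odd $n_\beta$.

By (\ref{Taylor}) the first integral in (\ref{fint}) contributes to (\ref{D2}) at
most a finite sum of terms
\[
\lambda^{|\m|-|\n|}\ell(\lambda)^{q'}\int_\lambda^1\mu^{|\beta|-|\m|-1}d\mu,
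\qquad|\m|\geq\max\{|\beta|,|\n|\}.
\]
If $|\m|>|\beta|$, this is $\lesssim\lambda^{|\beta|-|\n|}\ell(\lambda)^{q'}$. If
$|\m|=|\beta|$, there is one more factor $\ell(\lambda)$, and this happens only
when $n_\beta$ is even and $|\n|\leq|\beta|$. The second integral contributes only
if $|\n|<|\beta|$, and then by terms
\[
\lambda^{|\m|-|\n|}\int_0^\lambda\mu^{|\beta|-|\m|-1}\ell(\mu)^{q_\beta}d\mu
\lesssim\lambda^{|\beta|-|\n|}\ell(\lambda)^{q_\beta},
\qquad|\m|\leq|\beta|-\tfrac12.
\]
This proves (\ref{D2}) and its improved form.

\emph{The bound for $\Pi$.} We have
$\Pi_{0\beta}=f_{\lambda\beta}+K_\lambda*\Pi^-_{0\beta}$, and
$K_\lambda*\varphi^\lambda=\lambda^2\tilde\varphi^\lambda$ with $\tilde\varphi$ in
a bounded subset of $\D$. So (\ref{D3}) follows from (\ref{D1}) and (\ref{D2}).

\emph{The differences.} The difference of two values of a term of (\ref{PiF}) is
a sum of terms in which $\Delta_\rho$ acts either on $F_\lambda^{k,e}$ or on one
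argument. Each of them gains the factor $(\rho/\lambda)^\kappa$. The right hand
side of (\ref{D4}) then gains $(\rho/\mu)^\kappa$. For $\mu\geq\lambda$ this is at
most $(\rho/\lambda)^\kappa$. The integrals over $(0,\lambda)$ still converge,
because $|\beta|-|\m|\geq\frac12>\kappa$, and they give the same factor.
\end{proof}

By translation invariance in law, (\ref{D1}) and (\ref{D3}) hold at every base
point.

\subsection{The structure group maps and the end of the proof}

We pass from $\Pi$ to $\G$ by the algebraic and the three--point arguments of
\cite{LOTT,BOT}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The bound (\ref{E3}) for $d:=|x-y|\leq1$.} We use induction over
$\beta(\bg)$. For $\gamma=0$ there is nothing to prove. If
$\gamma=k\delta_\bg+\sum_i\delta_{\n_i}$ with $k\geq1$, then, as $\G_{xy}$ is a
substitution, $(\G_{xy})^\gamma_\beta$ is a finite sum of products of entries
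$(\G_{xy})^{\delta_{\n_i}}_{\beta_i}$ with $\beta=k\delta_\bg+\sum_i\beta_i$. Here
$\beta_i(\bg)<\beta(\bg)$, $\sum_i(|\beta_i|-|\n_i|)=|\beta|-|\gamma|$, and
$\sum_in_{\beta_i}=n_\beta-n_\gamma$, so that
$\sum_iq_{\beta_i}\leq q_\beta-q_\gamma$. H\"older's inequality gives (\ref{E3}).

The only other $\gamma$ with $n_\gamma\geq0$ are the $\delta_\n$, and we may assume
$|\n|\leq|\beta|$. Choose $\phi\in\D$ such that, for $|\m|\leq|\beta|$, the moment
$\int(-z)^\m\phi(z)dz$ is $1$ if $\m=\n$ and $0$ otherwise. Testing (\ref{PG})
against $\phi^d_x$ gives
\[
d^{|\n|}\,\z_\n(\G_{xy})^{\delta_\n}_\beta=\Pi_{y\beta}(\phi_x^d)
-\sum_{\gamma\text{ not purely polynomial}}
\Pi_{x\gamma}(\phi^d_x)(\G_{xy})^\gamma_\beta.
\]
Here $\phi_x^d=\tilde\phi^d_y$ with $\tilde\phi$ in a bounded subset of $\D$. By
(\ref{D3}) and the previous case the norm of the right hand side is
$\lesssim d^{|\beta|}\ell(d)^{q_\beta}$, as required. Applying $\Delta_\rho$ to the
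same identities gives the additional factor $(\rho/d)^\kappa$.

\emph{The bound (\ref{E3}) for $d\geq1$.} By (\ref{D2}) with $\lambda=1$ the
entries of $U_x$ and $U_y$ are bounded in every $L_p$, and their differences are
$O(\rho^\kappa)$. The same holds for $U_x^{-1}$, whose entries are given by finite
Neumann series. The entries of $S_{xy}$ satisfy
$|(S_{xy})^\gamma_\beta|\lesssim d^{|\beta|-|\gamma|}$. Since all three factors of
$\G_{xy}$ satisfy (\ref{tri}), the claim follows.

\emph{The bounds (\ref{E1}) and (\ref{E2}).} Let first $\lambda\leq1$, and let
$\varphi$ range over a bounded subset of $\D$. By (\ref{PG}), (\ref{D1}) and
(\ref{E3}),
\[
\|\Pi^-_{x\beta}(\varphi^\lambda_y)\|_p\lesssim\lambda^{-\frac52}\sum_\gamma
\lambda^{|\gamma|+\frac12}\ell(\lambda)^{q_\gamma}\,
d^{|\beta|-|\gamma|}\ell(d)^{q_\beta-q_\gamma},
\]
the sum being over $\gamma=\beta$ and the $\gamma$ allowed by (\ref{tri}). If
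$t\leq s$, and if $a>0$ or $a=q=0$, then $t^a\ell(t)^q\lesssim s^a\ell(s)^q$. This
applies to both factors and gives (\ref{E1}). For the differences, a term
containing $\Delta_\rho\G$ has $|\beta|-|\gamma|\geq\frac12>\kappa$, so the same
inequality allows us to replace $(\rho/\min\{1,d\})^\kappa$ by
$(\rho/\lambda)^\kappa$. The proof of (\ref{E2}) is the same, with (\ref{D3}) in
place of (\ref{D1}).

Finally, let $\varphi$ be supported in a fixed ball and have bounded derivatives
of orders $|\n|\leq4$. Take $\phi\in\D$ with integral $1$ and with vanishing
moments of degrees $1$, $2$, $3$. As in \cite{CZ} write
\[
\varphi=\varphi*\phi*\phi+\sum_{\delta=1,\frac12,\frac14,\dots}
\big(\varphi*(\phi^{\delta/2}-\phi^\delta)\big)*(\phi^{1/2}+\phi)^\delta.
\]
By Taylor's formula $\varphi*(\phi^{\delta/2}-\phi^\delta)=O(\delta^4)$, and this
function is supported in a fixed ball. Apply the bounds already proved to the
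test function $\phi^{1/2}+\phi$ at the scale $\delta\lambda$. Since
$\sum_\delta\delta^{4-5/2-\kappa}<\infty$, we obtain the theorem for $\varphi$ and
$\lambda\leq1$. The case $1\leq\lambda\leq\Lambda$ is included, because then
$\varphi^\lambda$ is itself such a test function at the scale $1$.
\end{proof}

\section{Convergence of models}\label{conv}

In this section we draw the consequences of Theorem \ref{main} announced in the
Introduction and show to what extent it is sharp.

\subsection{The limit and the BPHZ constants}

The difference estimates and H\"older's inequality immediately give the
following statement.

\begin{corollary}\label{limit}
For the counter term (\ref{c}), in particular for $c=c_*(\eta)g^2/\rho$, all the
random variables $\Pi_{x\beta}(\varphi)$, $\Pi^-_{x\beta}(\varphi)$, $\varphi\in\D$,
and $(\G_{xy})^\gamma_\beta$ converge as $\rho\to0$ in every $L_p$, $p<\infty$, at
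the rate $\rho^\kappa$ for every $\kappa<\frac12$. The limit satisfies (\ref{PG}),
(\ref{tri}), $\G_{xy}\circ\G_{yz}=\G_{xz}$ and (\ref{E1})--(\ref{E3}). For given
$b_2,b_4$ it does not depend on the mollifier.
\end{corollary}

In \cite{S} one takes $c=\sum_{k=1}^4c_kg^k$ and imposes the BPHZ conditions
\begin{equation}\label{BPHZ}
\E\,\Pi^-_{0\;k\delta_\bg+\delta_{\mathbf 0}}(\psi_k)=0,\qquad k=1,2,3,4,
\end{equation}
with symmetric functions $\psi_k\in\D$ of integral $1$.

\begin{corollary}\label{bphz}
For any such $\psi_k$ the constants determined by (\ref{BPHZ}) satisfy
\[
c_1=c_3=0,\qquad c_2=\frac{c_*(\eta)}\rho+\bar c_2+O(\rho^\kappa),\qquad
c_4=\bar c_4+O(\rho^\kappa)
\]
for some finite $\bar c_2,\bar c_4$ and every $\kappa<\frac12$. The corresponding
models satisfy all estimates of Theorem \ref{main}.
\end{corollary}

\begin{proof}
The component in (\ref{BPHZ}) is $c_kg^k\z_{\mathbf 0}$ plus terms which involve
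only the $c_j$ with $j<k$. As in (\ref{Sigma}), the left hand side of
(\ref{BPHZ}) is a scalar multiple of $g^k\z_{\mathbf 0}$. So the conditions have a
unique solution. If $c_1=c_3=0$, the components with $k=1,3$ are odd in $\xi$, and
these two conditions hold.

Write $c$ in the form (\ref{c}). Then $-b_2$ is the scalar in (\ref{BPHZ}) for
$k=2$, computed with $b_2=0$. By Theorem \ref{main} it is bounded and converges at
the rate $\rho^\kappa$. Each component of the model is a polynomial in
$(b_2,b_4)$, of degree bounded in terms of the multi--index. Hence the estimates
of Theorem \ref{main} hold for its coefficients, and the model is Lipschitz in
$(b_2,b_4)$ on bounded sets with respect to these estimates. Now $-b_4$ is the
scalar in (\ref{BPHZ}) for $k=4$, computed with $b_4=0$ and with the $b_2$ just
found. So it also is bounded and converges at the rate $\rho^\kappa$. The
Lipschitz property gives the last claim as well.
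\end{proof}

\begin{corollary}\label{none}
Let $\eta$ be a mollifier and $\eta_s(x)=s^{-1}\eta(x_0/s,\bar x)$. There is $s>0$
such that, for the mollifier $\eta_s$, the models with $c=0$ satisfy
(\ref{E1})--(\ref{E3}) and converge as in Corollary \ref{limit}.
\end{corollary}

\begin{proof}
It suffices to find a zero of the continuous function $s\mapsto c_*(\eta_s)$. We
have $\hat\eta_s(P)=\hat\eta(sP_0,\bar P)$, and
\[
\int_\R\frac{3t^2-2r^4}{(t^2+r^4)^2}\,dt=\frac\pi{2r^2},\qquad
\int_0^\infty\frac{3t^2-2r^4}{(t^2+r^4)^2}\,r^2dr=-\frac{3\pi}{8\sqrt{2|t|}}.
\]
By dominated convergence and the first formula, $c_*(\eta_s)$ has a positive
limit as $s\to0$. A parabolic change of variables shows that
$s^{1/2}c_*(\eta_s)$ is given by (\ref{cstar}) with
$\hat\eta(P_0,s^{-1/2}\bar P)$ in place of $\hat\eta(P)$. By dominated convergence
and the second formula it has a negative limit as $s\to\infty$.
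\end{proof}

\subsection{Lower bounds}

The multi--index $\delta_\bg$ has $|\delta_\bg|=0$. It already shows that the
logarithm in (\ref{E2}) cannot be omitted and that Theorem \ref{main} fails for
$\kappa>\frac12$.

\begin{proposition}
Let $\varphi\in\D$ have non--zero integral. Denote by $\Pi$ the limit in Corollary
\ref{limit} and by $\Pi(\rho)$ the smooth model. For small $\lambda$ and $\rho$,
\[
\|\Pi_{0\delta_\bg}(\varphi_0^\lambda)\|_2\gtrsim\ell(\lambda)^{\frac12},\qquad
\|(\Pi^-_{0\delta_\bg}-\Pi^-_{0\delta_\bg}(\rho))(\varphi)\|_2\gtrsim\rho^{\frac12}.
\]
\end{proposition}

\begin{proof}
Omitting the factor $g$, we have
$\Pi^-_{0\delta_\bg}(\rho)=\A(K*\xi^\rho,K*\xi^\rho)$, which has mean zero, and
$\Pi_{0\delta_\bg}=K*\Pi^-_{0\delta_\bg}$. Let $\mathsf a(Q,Q')$ be the symmetrized
Fourier multiplier of $\A$. It is linear in $(\bar Q,\bar Q')$. By the It\^o
isometry,
\begin{equation}\label{iso}
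\|\Pi^-_{0\delta_\bg}(\varphi)\|_2^2=2\iint|\hat\varphi(P)|^2\,
|\mathsf a(Q,P-Q)|^2\,|\hat K(Q)\hat K(P-Q)|^2\,dQ\,dP.
\end{equation}
If $t,t'\in\kk$ and $\mathsf e\in\R^3$ is a unit vector orthogonal to $\bar Q$, then
\[
\mathsf a(Q,-Q)(t\otimes\mathsf e,t'\otimes\mathsf e)=i[t,t']\otimes\bar Q.
\]
As $\kk$ is not abelian, $|\mathsf a(Q,-Q)|\gtrsim\|\bar Q\|$. So for large $C$ the
integrand in (\ref{iso}) is $\gtrsim|\hat\varphi(P)|^2|Q|^{-6}$ on the set where
$\|\bar Q\|\geq|Q|/2$ and $|Q|\geq C(1+|P|)$. The integral of $|Q|^{-6}$ over
$\{\|\bar Q\|\geq|Q|/2,\ |Q|\geq R\}$ is a positive multiple of $R^{-1}$.

For the first bound, $\hat\varphi(P)$ is replaced by
$\hat K(P)\hat\varphi(R_\lambda P)$, and we get
\[
\|\Pi_{0\delta_\bg}(\varphi_0^\lambda)\|_2^2\gtrsim
\int_{C\leq|P|\leq1/(C\lambda)}|P|^{-5}dP\gtrsim\ell(\lambda).
\]
For the second bound the integrand in (\ref{iso}) is multiplied by
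$|1-\hat\eta(R_\rho Q)\hat\eta(R_\rho(P-Q))|^2$. This factor is at least $\frac14$
for $|Q|\geq C/\rho$, so the integral is $\gtrsim\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOT} L. Broux, F. Otto, M. Tempelmayr, Lecture notes on Malliavin
calculus in regularity structures, arXiv:2401.05935.

\bibitem{BCCH} Y. Bruned, A. Chandra, I. Chevyrev, M. Hairer, Renormalising SPDEs
in regularity structures, {\em J. Eur. Math. Soc.} {\bf 23} (2021), 869--947.

\bibitem{BGHZ} Y. Bruned, F. Gabriel, M. Hairer, L. Zambotti, Geometric stochastic
heat equations, {\em J. Amer. Math. Soc.} {\bf 35} (2022), 1--80.

\bibitem{BHZ} Y. Bruned, M. Hairer, L. Zambotti, Algebraic renormalisation of
regularity structures, {\em Invent. Math.} {\bf 215} (2019), 1039--1156.

\bibitem{BS} J. Br\"uning, R. Seeley, Regular singular asymptotics,
{\em Adv. Math.} {\bf 58} (1985), 133--148.

\bibitem{CZ} F. Caravenna, L. Zambotti, Hairer's reconstruction theorem without
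regularity structures, {\em EMS Surv. Math. Sci.} {\bf 7} (2020), 207--251.

\bibitem{CCHS2} A. Chandra, I. Chevyrev, M. Hairer, H. Shen, Langevin dynamic for
the 2D Yang--Mills measure, {\em Publ. Math. IH\'ES} {\bf 136} (2022), 1--147.

\bibitem{CCHS3} A. Chandra, I. Chevyrev, M. Hairer, H. Shen, Stochastic
quantisation of Yang--Mills--Higgs in 3D, {\em Invent. Math.} {\bf 237} (2024),
541--696.

\bibitem{CH} A. Chandra, M. Hairer, An analytic BPHZ theorem for regularity
structures, arXiv:1612.08138.

\bibitem{CS} I. Chevyrev, H. Shen, Uniqueness of gauge covariant renormalisation of
stochastic 3D Yang--Mills--Higgs, {\em Arch. Ration. Mech. Anal.} {\bf 250} (2026),
Paper 11.

\bibitem{D} P. Duch, Flow equation approach to singular stochastic PDEs,
arXiv:2109.11380.

\bibitem{GHS} M. Gerencs\'er, Y.-S. Hsu, R. Steele, The sharp rate of
probabilistically strong convergence to the KPZ equation, arXiv:2609.02755.

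\bibitem{H} M. Hairer, A theory of regularity structures, {\em Invent. Math.}
{\bf 198} (2014), 269--504.

\bibitem{HS} M. Hairer, R. Steele, The BPHZ theorem for regularity structures via
the spectral gap inequality, arXiv:2301.10081.

\bibitem{J} S. Janson, {\em Gaussian Hilbert spaces}, Cambridge University Press,
1997.

\bibitem{KKS} G. Keller, C. Kopper, M. Salmhofer, Perturbative renormalization and
effective Lagrangians in $\Phi^4_4$, {\em Helv. Phys. Acta} {\bf 65} (1992), 32--52.

\bibitem{KV} M. Kontsevich, S. Vishik, Geometry of determinants of elliptic
operators, in {\em Functional analysis on the eve of the 21st century}, Vol. 1,
Progr. Math. {\bf 131}, Birkh\"auser, 1995, 173--197.

\bibitem{LOTT} P. Linares, F. Otto, M. Tempelmayr, P. Tsatsoulis, A diagram-free
approach to the stochastic estimates in regularity structures, {\em Invent. Math.}
{\bf 237} (2024), 1469--1565.

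\bibitem{P} J. Polchinski, Renormalization and effective Lagrangians,
{\em Nuclear Phys. B} {\bf 231} (1984), 269--295.

\bibitem{S} A. Sevostyanov, A tree--free approach to 3D Yang--Mills Langevin
dynamic. Analytic estimates and the existence of a model for a regularity
structure, arXiv:2605.14616.

\bibitem{ZZ} J. Zinn-Justin, D. Zwanziger, Ward identities for the stochastic
quantization of gauge fields, {\em Nuclear Phys. B} {\bf 295} (1988), 297--331.

\end{thebibliography}

\end{document}
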